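\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bR}{\mathbf{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Rational Points on Cubic Curves]{A Short Proof of the
Heath-Brown--Testa Bound for Cubic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the uniform bound of Heath-Brown and Testa for
the number of rational points of bounded height on a smooth plane cubic.
The auxiliary functions for the determinant method are written down
explicitly, and L\"uroth's theorem shows that they are independent.  We
need no sheaf cohomology, no intersection theory on abelian surfaces, and
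no bound for rational torsion.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $C\subset\Proj^2$ be a smooth cubic curve, given by a form
$F\in\Z[X_0,X_1,X_2]$ with coprime coefficients.  Write $\|F\|$ for the
largest modulus of these coefficients, and $H(P)$ for the largest modulus
of the coprime integer coordinates of a point $P\in\Proj^2(\Q)$.  Our
subject is the problem of bounding
\[
N(B)=\#\{P\in C(\Q):\,H(P)\le B\}
\]
uniformly in $C$.

Heath-Brown~\cite{HB} proved that
$N(B)\ll_{\varepsilon}B^{2/3+\varepsilon}$, by a $p$-adic form of the
determinant method of Bombieri and Pila~\cite{BP}.  Ellenberg and
Venkatesh~\cite{EV} lowered the exponent by bringing in descent.
Heath-Brown and Testa~\cite{HT} then obtained the following estimate,
which is the main theorem of their paper.

\begin{theorem}\label{main}
If $\Jac(C)(\Q)$ has rank $r$, then
\[
N(B)\ll m^{r+2}\Bigl(\log^2B+B^{2/(3m^2)}\log B\Bigr)
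\]
for all $B\ge3$ and all integers $m\ge1$.  The implied constant is
absolute.
\end{theorem}

The choice $m=\lfloor\sqrt{\log B}\rfloor$ gives their corollary.

\begin{corollary}
For $B\ge3$ we have $N(B)\ll(\log B)^{3+r/2}$, with an absolute implied
constant.
\end{corollary}

The proof in~\cite{HT} takes place on the graph of multiplication by $m$,
regarded as a curve in $\Proj^2\times\Proj^2$.  The exponent $2/(3m^2)$
comes from the number of independent bi-homogeneous forms on this curve.
That number is found in~\cite[\S5]{HT} by restricting sections from
$\Proj^2\times\Proj^2$ to $C\times\Proj^2$, then to $C\times C$, and then
to the graph.  The calculation uses the vanishing theorems of Kodaira and
of Kawamata and Viehweg, intersection theory on $C\times C$, and
Riemann--Roch.  In addition the descent calls on Mazur's theorem on
rational torsion.  Tran~\cite{T1} later sharpened the bound to
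$O(m^r(B^{2/(3m^2)}+m^2)\log B)$, by combining these same ingredients with
Salberger's global determinant method.  His analogue for quartic space
curves~\cite{T2} repeats the cohomological calculation.

The purpose of this paper is to prove Theorem~\ref{main} without any of
this machinery.  The main observation is Lemma~\ref{prim}: a ratio $t$ of
two coordinates is a primitive element for the extension of function
fields given by multiplication by $m$.  One therefore gets enough
independent functions just by multiplying monomials in the coordinates of
$mQ$ by $1,t(Q),\ldots,t(Q)^{m^2-1}$, and the whole argument can be
carried out on $C$ itself.  We also count the points $Q$ rather than their
multiples $mQ$, which makes the torsion cancel.

The general strategy remains that of~\cite{HT}, to which we owe the idea
of pairing a sharp bound for $H(mQ)$ with a crude bound for $H(Q)$, and
the sizes of the parameters.  The $p$-adic determinant estimate goes back
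to~\cite[\S3]{HB}.  We include proofs of all these steps.  Besides
classical facts we quote two standard results on elliptic curves, both of
which are also used in~\cite{HT}.  These are the extension of the group
law to $\Z_p$ at a prime of good reduction, stated in \S\ref{descent}, and
the comparison~(\ref{sil}) between the naive and canonical heights.  From
now on all implied constants are absolute.

\section{The Descent Argument}\label{descent}

We may assume throughout that $N(B)\ge10$.  Call a prime $p$ \emph{good}
if $F$ is non-singular modulo $p$.  The first assertion below is a case of
an argument of Heath-Brown~\cite[Theorem~4]{HB}.

\begin{lemma}\label{prime}
We have $\|F\|\ll B^{27}$.  Moreover there is an absolute constant $c_0$
such that $(Y,2Y]$ contains a good prime whenever $Y\ge c_0\log B$.
\end{lemma}

\begin{proof}
Take ten points counted by $N(B)$.  By B\'ezout's theorem the cubic forms
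vanishing at them are just the multiples of $F$.  Thus the matrix of
values of the ten cubic monomials at these points has rank $9$, and the
coefficient vector of $F$ is proportional to a non-zero vector of
cofactors.  As $F$ is primitive, $\|F\|\le9!\,B^{27}$.  Every bad prime
divides the discriminant of $F$, which is a non-zero integer of size
$B^{O(1)}$.  The second assertion now follows from Chebyshev's estimate
$\sum_{Y<p\le2Y}\log p\gg Y$.
\end{proof}

Let $p$ be a good prime, to be chosen later, and denote reduction modulo
$p$ by a bar.  For any $R\in C(\Q)$, the curve $F=0$ over $\Z_p$ is a
commutative group scheme with origin $R$,
by~\cite[Theorem~2.1.2]{KM}.  In particular reduction is a homomorphism,
and multiplication by $m$ is a morphism over $\Z_p$.  We call this
morphism $\mu_R$.  It has degree $m^2$, and in terms of any other origin
it is given by $\mu_R(Q)=R+m(Q-R)$.  Put
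\[
S(R)=\bigl\{Q\in C(\Q):\,\overline Q=\overline R,\ H(\mu_R(Q))\le B\bigr\}.
\]

\begin{lemma}\label{desc}
There is an $R\in C(\Q)$ with $H(R)\le B$ for which
\[
N(B)\ll p\,m^r\,\#S(R).
\]
\end{lemma}

\begin{proof}
Fix any rational origin, and let $\Gamma\subseteq C(\Q)$ be the kernel of
reduction.  Its index is at most $\#C(\F_p)\ll p$, and it is finitely
generated of rank $r$.  If $\tau$ is the number of elements of $\Gamma$
killed by $m$, then $[\Gamma:m\Gamma]=\tau m^r$.  Hence some coset of
$m\Gamma$ contains $n\gg N(B)/(p\tau m^r)$ points of height at most $B$.
Let $R$ be one of them.  Each of the $n$ points equals $\mu_R(Q)$ for
exactly $\tau$ points $Q\in R+\Gamma$, so that $\#S(R)=\tau n$.
\end{proof}

We now take this point $R$ as the origin, write $\bR=(R_0,R_1,R_2)$ for
its coprime integer coordinates, and set $\mu=\mu_R$ and $S=S(R)$.  As
in~\cite[\S2]{HT}, the theory of heights gives a crude bound for the
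points of $S$.  We supply the details in \S\ref{heights}.

\begin{lemma}\label{crude}
Every $Q\in S$ has $H(Q)\le B^A$, where $A>0$ is an absolute constant.
\end{lemma}

\section{The Auxiliary Functions}

After permuting the coordinates we may suppose that $p\nmid R_0$.  Since
$\bR\cdot\nabla F(\bR)=0$ and $\nabla F(\bR)\not\equiv\mathbf 0\pmod p$,
the last two components of $\nabla F(\bR)$ are not both multiples of $p$.
We may therefore suppose also that
$p\nmid(\partial F/\partial X_2)(\bR)$.  We work with the elements
\[
t=X_1/X_0\qquad\mbox{and}\qquad u=X_2/X_0
\]
of the function field $K=\Q(C)$.

\begin{lemma}\label{prim}
The functions $1,t,\ldots,t^{m^2-1}$ are linearly independent over the
subfield $K'=\{f\circ\mu:\,f\in K\}$.
\end{lemma}

\begin{proof}
The field $K'$ is isomorphic to $K$, and so has genus one.  By L\"uroth's
theorem it cannot lie in $\Q(t)$, whence $[K'(t):\Q(t)]\ge2$.  But
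$[K:\Q(t)]\le3$, since $C$ is a cubic.  It follows that $K'(t)=K$, so that
$t$ has degree $[K:K']=\deg\mu=m^2$ over $K'$.
\end{proof}

Let $a=\lceil\log B\rceil$.  Modulo $F$, the forms of degree $a$ make up a
space of dimension $\binom{a+2}{2}-\binom{a-1}{2}=3a$.  We can thus pick
monomials $g_1,\ldots,g_{3a}$ in $t$ and $u$, of degree at most $a$, which
are linearly independent as functions on $C$.  Put $E=3am^2$, and let
$\phi_1,\ldots,\phi_E$ be the functions
\[
(g_k\circ\mu)\,t^l\qquad(1\le k\le3a,\ \ 0\le l<m^2).
\]
Lemma~\ref{prim} shows that they are linearly independent over $\Q$.
(Restricting exponents so as to exclude any relation on the curve is a
device familiar from~\cite{BP}.)  They are regular at each $Q\in S$,
because $Q$ and $\mu(Q)$ both reduce to $\overline R$, and hence lie off
the line $X_0=0$.

If $L$ is the divisor cut out on $C$ by this line, then the polar divisor
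of each $\phi_i$ is at most $a\mu^*L+m^2L$, which has degree $3(a+1)m^2$.
A non-zero function has as many zeros as poles, and so we have the
following.

\begin{lemma}\label{zeros}
A non-trivial $\Q$-linear combination of $\phi_1,\ldots,\phi_E$ has at
most $3(a+1)m^2$ zeros on $C$.
\end{lemma}

\section{Vanishing Determinants}

Given any $Q_1,\ldots,Q_E\in S$, we consider
\[
\Delta=\det\bigl(\phi_i(Q_j)\bigr)_{1\le i,j\le E}.
\]

\begin{lemma}\label{vanish}
If $p>3e^{A+1}B^{2/(3m^2)}$ then $\Delta=0$.
\end{lemma}

\begin{proof}
Put $s=t-t(R)$.  By our choice of coordinates and Hensel's lemma, the
completed local ring at $\overline R$ of the curve over $\Z_p$ is
$\Z_p[[s]]$.  This ring contains $t$ and $u$.  Since $\mu$ is a morphism
over $\Z_p$ fixing $\overline R$, it contains $t\circ\mu$ and $u\circ\mu$
as well.  We therefore have expansions $\phi_i=\sum_{k\ge0}c_{i,k}s^k$
with $c_{i,k}\in\Z_p$, valid at all points reducing to $\overline R$.
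They give
\[
\Delta=\sum_{k_1,\ldots,k_E\ge0}c_{1,k_1}\cdots c_{E,k_E}
\det\bigl(s(Q_j)^{k_i}\bigr).
\]
Only terms with distinct $k_i$ contribute, and these have
$\sum k_i\ge E(E-1)/2$.  As $s(Q_j)\in p\Z_p$, we find that
$\Delta\in p^{E(E-1)/2}\Z_p$.

Next we clear denominators.  If $\mu(Q_j)=[x_0,x_1,x_2]$ and
$Q_j=[y_0,y_1,y_2]$ in coprime integers, we multiply the $j$-th column by
the non-zero integer $x_0^ay_0^{m^2}$.  By Lemma~\ref{crude} the entries
become integers of modulus at most $B^{a+Am^2}$.  The new determinant is
thus an integer multiple of $p^{E(E-1)/2}$, of modulus at most
$E^EB^{E(a+Am^2)}$.  If $\Delta\ne0$ it follows that
\[
p\le E^{2/(E-1)}B^{2(a+Am^2)/(E-1)}.
\]
Here $E^{2/(E-1)}\le3$, since $E\ge3$.  Moreover $E-1\ge2am^2$, so that
\[
\frac{2(a+Am^2)}{E-1}=\frac{2}{3m^2}+\frac{2Am^2+2/(3m^2)}{E-1}
\le\frac{2}{3m^2}+\frac{A+1}{a}.
\]
As $a\ge\log B$, we obtain $p\le3e^{A+1}B^{2/(3m^2)}$, contrary to
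hypothesis.
\end{proof}

We can now prove Theorem~\ref{main}.  Use Lemma~\ref{prime} to choose a
good prime with
\[
3e^{A+1}B^{2/(3m^2)}<p\ll\log B+B^{2/(3m^2)},
\]
and then choose $R$ by Lemma~\ref{desc}.  According to Lemma~\ref{vanish}
the vectors $(\phi_1(Q),\ldots,\phi_E(Q))$ with $Q\in S$ do not span
$\Q^E$.  Some non-trivial linear combination of the $\phi_i$ therefore
vanishes on all of $S$, and Lemma~\ref{zeros} gives $\#S\ll m^2\log B$.
Hence
\[
N(B)\ll p\,m^r\,\#S\ll m^{r+2}\Bigl(\log B+B^{2/(3m^2)}\Bigr)\log B,
\]
which is the bound claimed.

\section{Proof of Lemma~\ref{crude}}\label{heights}

Let $h$ be the logarithmic height on $\Proj^1(\Q)$.  On an elliptic curve
$\eta^2=\xi^3+\alpha\xi^2+\beta\xi+\gamma$ with integer coefficients, the
canonical height satisfies $\hat h(mQ)=m^2\hat h(Q)$ and
\begin{equation}\label{sil}
\bigl|2\hat h(Q)-h(\xi(Q))\bigr|\ll\log(2+|\alpha|+|\beta|+|\gamma|),
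\end{equation}
see Silverman~\cite[Theorem~1.1]{Sil}.  We bring $C$ to this shape by
Nagell's classical transformation~\cite[Chapter~8]{Cas}, keeping track of
sizes.  An integer vector or polynomial will be called \emph{small} if its
entries or coefficients have modulus at most $B^{O(1)}$.  Thus $\bR$ and
$F$ are small.

Put $\bv_1=\nabla F(\bR)$ and $\bw=\bv_1\times\bR$.  The tangent at $R$ is
spanned by $\bR$ and $\bw$.  It cuts out a divisor $2R+T$, where $T$
(which may equal $R$) is represented by
\[
\bv_3=F(\bw)\bR-\bigl(\bR\cdot\nabla F(\bw)\bigr)\bw.
\]
With $\bv_2=\bv_1\times\bv_3$ we obtain a basis of small vectors.  Write
the points off the tangent as $[\bv_1+x\bv_2+z\bv_3]$.  Since
$F(\bv_3)=0$, the equation of $C$ becomes
\begin{equation}\label{quad}
f_1(x)z^2+f_2(x)z+f_3(x)=0,
\end{equation}
with small polynomials $f_i$ of degree at most $i$.  The function $x$ is
the projection from $T$, so it has degree $2$ and polar divisor $2R$.  In
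particular $f_1\ne0$, and $K=\Q(x,y)$, where
\[
y=2f_1z+f_2,\qquad y^2=G(x):=f_2^2-4f_1f_3.
\]
The degree of $G$ is at most $4$, and is odd since $x$ ramifies over
$\infty$.  As $C$ has genus one, $G$ must be a cubic with distinct roots.
If $c$ is its leading coefficient, then $\xi=cx$ and $\eta=cy$ satisfy a
small equation of the required shape, with $R$ at infinity.
Thus~(\ref{sil}) gives
\[
h(x(Q))=2\hat h(Q)+O(\log B)\qquad(Q\in C(\Q)).
\]

Now let $Q\in S$ and $P=\mu(Q)$, so that $H(P)\le B$.  Then
$h(x(P))\ll\log B$.  Indeed, off the tangent $x$ is a ratio of small
linear forms, while $x(R)=\infty$, and $x(T)$ is the root of $f_1$ if
$T\ne R$.  Since $\hat h(Q)=m^{-2}\hat h(P)$, we deduce that
$h(x(Q))\ll\log B$.  If $Q$ is $R$ or $T$ there is nothing more to prove.
Otherwise $z(Q)$ is a rational root of~(\ref{quad}) with $x=x(Q)$, and
this polynomial in $z$ is non-zero because $C$ contains no line.  Hence
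$h(z(Q))\ll\log B$ too, and so $\log H(Q)\ll\log B$. \qed

\end{document}
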